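\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\riem}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\thbar}{\overline{\theta}}
\newcommand{\nbar}{\overline{\nabla}}
\newcommand{\gtil}{\widetilde{g}}
\newcommand{\rtil}{\widetilde{r}}
\newcommand{\xtil}{\widetilde{x}}
\newcommand{\Ktil}{\widetilde{K}}
\newcommand{\Gamtil}{\widetilde{\Gamma}}

\begin{document}
\title[ALH metrics in a parallel frame]{A short proof of conformal compactness for asymptotically locally hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

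\begin{abstract}
Bahuaud and Gicquaud showed that a complete metric has a H\"older conformal compactification if, outside a suitable convex set, its curvature and one or two covariant derivatives converge exponentially to those of hyperbolic space. We give a short, self-contained proof, with the same exponents and including independence of the convex set. In a radially parallel frame the coframe and the connection forms solve one linear system, to which Gronwall's inequality applies directly. We also derive their estimates for Einstein metrics from the maximum principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyperbolic space can be compactified using only its distance function. If $r$ is the distance to a ball, then the hyperbolic metric multiplied by $e^{-2r}$ extends smoothly to a sphere at infinity, whose points are the classes of asymptotic geodesic rays. It is natural to ask how much of this survives when the curvature is only close to $-1$ at large distances. Bahuaud and Gicquaud \cite{BG} gave a quantitative answer, and our aim is to prove their theorems by more elementary means.

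We first recall the setting. Let $(M^{n+1},g)$ be a smooth, connected, complete, noncompact Riemannian manifold. A compact domain $K\subset M$ with smooth boundary $Y$ is an \emph{essential subset} if $Y$ is convex (its second fundamental form is nonnegative) and the outward normal exponential map $Y\times[0,\infty)\to M\setminus\mathring K$ is a diffeomorphism. Two unit speed geodesics $\gamma_1,\gamma_2:[0,\infty)\to M$ are \emph{asymptotic} if $d_g(\gamma_1(t),\gamma_2(t))$ is bounded. The classes of unbounded geodesics form the boundary at infinity $M(\infty)$, and we set $\Mbar=M\cup M(\infty)$. We write $\riem$ for the curvature tensor and $\cK_{ijkl}=g_{il}g_{jk}-g_{ik}g_{jl}$, so that $\riem+\cK=0$ exactly when $\sec\equiv-1$.

Bahuaud and Marsh \cite{BM} gave $\Mbar$ a H\"older structure when the curvature outside $K$ is negatively pinched, and Bahuaud \cite{Ba} found conditions under which $e^{-2r}g$ has a Lipschitz extension. The following two theorems extend that work and form the main result of \cite{BG}.

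\begin{maintheorem}\label{thm:one}
Let $K$ be an essential subset of $(M,g)$ and let $r=d_g(\cdot,K)$. Suppose that for some $a>0$
\begin{gather}
\sec(M\setminus\mathring K)<0,\tag{NSC}\label{NSC}\\
|\riem+\cK|_g=O(e^{-ar}),\tag{AH0}\label{AH0}\\
|\nabla\riem|_g=O(e^{-ar}).\tag{AH1}\label{AH1}
\end{gather}
Put $\gbar=e^{-2r}g$.
\begin{itemize}
\item For $a<1$, $\Mbar$ has a $\cC^{1,a}$ structure independent of $K$, in which $\gbar$ extends to a $\cC^{0,a}$ metric.
\item For $a=1$, the same holds with $\cC^{1,b}$ and $\cC^{0,b}$, for all $b\in(0,1)$.
\item For $a>1$, the same holds with $\cC^{1,1}$ and $\cC^{0,1}$.
\end{itemize}
\end{maintheorem}

\begin{maintheorem}\label{thm:two}
In the situation of Theorem \ref{thm:one}, suppose also that
\begin{equation}
|\nabla^2\riem|_g=O(e^{-ar}).\tag{AH2}\label{AH2}
\end{equation}
\begin{itemize}
\item For $1<a<2$, $\Mbar$ has a $\cC^{2,a-1}$ structure independent of $K$, in which $\gbar$ extends to a $\cC^{1,a-1}$ metric.
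\item For $a=2$, the same holds with $\cC^{2,b}$ and $\cC^{1,b}$, for all $b\in(0,1)$.
\end{itemize}
\end{maintheorem}

As in \cite{BG}, the charts at infinity are $(y,e^{-r})$, where $y$ is a chart of $Y$. Independence of $K$ means that the charts of any two essential subsets satisfying \eqref{NSC} are compatible in the stated class. The corner of the distance function along $Y$ is immaterial, and we remove it by taking $r$ on $K$ to be a smooth nonpositive extension of $r|_{M\setminus K}$.

The proof in \cite{BG} starts from the nonlinear Riccati equation for the shape operator and differentiates it in Fermi coordinates. Coordinate derivatives of curvature then bring in derivatives of the metric of the same order. The resulting coupled systems are compared with model systems, which are treated by asymptotic integration. Independence of $K$ relies on the comparison geometry of \cite{BM}.

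We need none of these steps. We work in a radially parallel orthonormal frame and take as unknowns the coframe together with \emph{all} the connection forms. They solve a linear system whose coefficients are frame components of curvature. One tangential derivative of these coefficients involves the unknowns but none of their derivatives. Each order of differentiation therefore costs a single application of Gronwall's inequality. To compare two essential subsets, we observe that $\Mbar$ is the metric completion of $(M,\gbar)$, and we estimate the difference of the two distance functions by one integration.

For Einstein metrics, the hypotheses \eqref{AH1} and \eqref{AH2} are automatic. This was also shown in \cite{BG}, using harmonic radius bounds and elliptic regularity. We include a proof that needs no coordinates.

\begin{maintheorem}\label{thm:three}
If $(M,g)$ has an essential subset, $\mathrm{Ric}_g=-ng$, and \eqref{AH0} holds for some $a>0$, then $|\nabla^j\riem|_g=O(e^{-ar})$ for every $j\geq1$.
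\end{maintheorem}

The closest precedent for our method is the work of Pinoy \cite{P1,P2} on the complex hyperbolic problem, where Gronwall's inequality is applied to rescaled Jacobi fields in radially parallel frames. Estimating connection forms from curvature in a radial gauge goes back to Cartan; see also Eichhorn \cite{Ei}. Chru\'sciel and Herzlich \cite{ChH} used metric completions to compare smooth conformal compactifications. Other borrowed arguments are credited where they occur. Hu, Qing and Shi \cite{HQS} and Gicquaud \cite{Gi} obtained compactifications without \eqref{AH1} and \eqref{AH2}, by Ricci flow and elliptic methods. Their conclusions involve a smaller exponent, another atlas or another conformal factor, and we do not reprove them.

Section \ref{sec:background} derives the linear system and identifies $\Mbar$. In Section \ref{sec:analysis} we differentiate the system and prove Theorems \ref{thm:one} and \ref{thm:two}. Section \ref{sec:einstein} proves Theorem \ref{thm:three}. The proofs use only the basic identities of Riemannian geometry and Gronwall's inequality.

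\section{Background and Notation}\label{sec:background}

Set $\rho=e^{-r}$ and $\cE=\riem+\cK$. Since $\cK$ is parallel, $\nabla^j\cE=\nabla^j\riem$ for $j\geq1$. The decay hypotheses persist when $a$ is decreased, so it will suffice to treat two situations:
\begin{equation}\label{eq:cases}
k=1,\quad a\in(0,1)\cup(1,2);\qquad\text{or}\qquad k=2,\quad a\in(1,2).
\end{equation}
In this section and the next we assume \eqref{eq:cases}, \eqref{NSC}, and $|\nabla^j\cE|_g=O(\rho^a)$ for $0\leq j\leq k$.

Outside $\mathring K$ we have $g=dr^2+g_r$, where the $g_r$ are metrics on $Y$. Cover $Y$ by the interiors of finitely many closed coordinate balls $W$, and extend their coordinates $y^\mu$ to be constant along normal geodesics. All estimates are uniform in $y$. Primes denote $r$-derivatives. Greek indices run from $1$ to $n$, Latin indices from $0$ to $n$, and repeated indices are summed. Tensors are measured with $g$ unless we say otherwise. For commuting vector fields $X_1,X_2$ our convention is
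\[
\riem(X_1,X_2,X_3,X_4)=g(\nabla_{X_1}\nabla_{X_2}X_3-\nabla_{X_2}\nabla_{X_1}X_3,X_4).
\]

\subsection{The linear system}

Choose a smooth orthonormal frame $e_1,\dots,e_n$ of $TY$ over $W$, extend it by parallel transport along normal geodesics, and put $e_0=\partial_r$. We write $[T]$ for the array of components of a tensor $T$ in this frame; indices on $\riem$ and $\cE$ below refer to the frame. The symbol $A*B$ denotes a bilinear expression in $A$ and $B$ with constant coefficients. Define
\[
\theta_{\alpha\mu}=g(\partial_\mu,e_\alpha),\qquad
\omega_{ij\mu}=g(\nabla_{\partial_\mu}e_i,e_j),\qquad
\sigma_{\alpha\mu}=\omega_{0\alpha\mu},\qquad
N_{\alpha\gamma}=\cE_{0\gamma0\alpha},
\]
and regard $\theta$, $\sigma$ and $N$ as $n\times n$ matrices. The rescaled unknowns are
\[
P=\rho(\theta+\sigma),\qquad Q=\rho(\theta-\sigma),\qquad Z_{\alpha\beta\mu}=\rho\,\omega_{\alpha\beta\mu},\qquad V=(P,Q,Z).
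\]
With $\thbar=\rho\theta=\frac12(P+Q)$ we have
\begin{equation}\label{eq:gbar}
\gbar=d\rho^2+\thbar_{\alpha\mu}\thbar_{\alpha\nu}\,dy^\mu dy^\nu .
\end{equation}

\begin{lemma}\label{lem:system}
The unknowns satisfy
\begin{equation}\label{eq:PQZ}
P'=N\thbar,\qquad Q'=-2Q-N\thbar,\qquad Z'=-Z+[\cE]*\thbar .
\end{equation}
Thus, with $D=\operatorname{diag}(0,2,1)$ in block form,
\begin{equation}\label{eq:system}
V'=-DV+[\cE]*V.
\end{equation}
Moreover, for every covariant tensor field $T$,
\begin{equation}\label{eq:derivative}
\partial_\mu[T]=\rho^{-1}\big(V*[\nabla T]+V*[T]\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla_{\partial_r}e_i=0$ and $\nabla_{\partial_r}\partial_\mu=\nabla_{\partial_\mu}e_0$, we have
\[
\theta'=\sigma,\qquad
\omega_{ij\mu}'=\riem(\partial_r,\partial_\mu,e_i,e_j)=\riem_{0\gamma ij}\,\theta_{\gamma\mu}.
\]
Now $\riem_{0\gamma0\alpha}=\delta_{\alpha\gamma}+N_{\alpha\gamma}$ and $\riem_{0\gamma\alpha\beta}=\cE_{0\gamma\alpha\beta}$. Hence $\sigma'=(I+N)\theta$ and $\omega'_{\alpha\beta\mu}=\cE_{0\gamma\alpha\beta}\theta_{\gamma\mu}$. As $\rho'=-\rho$, this gives \eqref{eq:PQZ}.

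For a one-form $T$, the Leibniz rule reads
\[
\partial_\mu\big(T(e_i)\big)=\theta_{\gamma\mu}(\nabla_{e_\gamma}T)(e_i)+\omega_{ij\mu}T(e_j).
\]
A general tensor has one $\omega$ term for each slot. Since $\omega_{ij\mu}$ is skew in $i,j$, every entry of $\rho\theta$ and $\rho\omega$ is a constant linear combination of entries of $V$. This proves \eqref{eq:derivative}.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $X$ be a smooth vector-valued function on $W\times[0,\infty)$.
\begin{enumerate}
\item If $X'=-DX+[\cE]*X+F$ with $F=O(\rho^c)$ and $c\neq0$, then $X=O(1+\rho^c)$.
\item If $X'+2X=O(\rho^c)$ with $c<2$, then $X=O(\rho^c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\|e^{-tD}\|\leq1$ for $t\geq0$, so variation of constants gives
\[
|X(r)|\leq|X(0)|+\int_0^r|F(t)|\,dt+C\int_0^re^{-at}|X(t)|\,dt.
\]
By Gronwall's inequality, $|X(r)|\leq e^{C/a}\big(|X(0)|+\int_0^r|F|\big)=O(1+\rho^c)$. For (2), integrate $(e^{2r}X)'=O(e^{(2-c)r})$.
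\end{proof}

\begin{theorem}[Comparison theorem]\label{thm:comparison}
We have $V=O(1)$ and $Q=O(\rho^a)$. Furthermore,
\begin{gather}
C^{-1}e^{2r}g_0\leq g_r\leq Ce^{2r}g_0,\label{eq:metric}\\
\nabla^2r=g-dr\otimes dr+O(\rho^a).\label{eq:hessian}
\end{gather}
\end{theorem}

\begin{proof}
The bounds on $V$ and $Q$ follow in turn from the two parts of Lemma \ref{lem:ode}. We next show that $\thbar^{-1}$ is bounded. For a fixed $\xi\in\mathbb R^n$,
\[
\langle\theta\xi,\sigma\xi\rangle'=|\sigma\xi|^2+\langle\theta\xi,(I+N)\theta\xi\rangle\geq0,
\]
because $I+N\geq0$ by \eqref{NSC}. At $r=0$, the quantity $\langle\theta\xi,\sigma\xi\rangle$ is the second fundamental form of $Y$ evaluated on $\xi^\mu\partial_\mu$. It is therefore nonnegative for all $r\geq0$, and so $|\thbar\xi|\leq|P\xi|$. Now \eqref{eq:PQZ} gives $|(P\xi)'|\leq Ce^{-ar}|P\xi|$, whence
\[
|P(r)\xi|\geq e^{-C/a}|P(0)\xi|\geq e^{-C/a}|\theta(0)\xi|.
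\]
Since $\thbar=\frac12(P+Q)$ is everywhere invertible and $Q\to0$, its inverse is bounded.

By \eqref{eq:gbar}, this proves \eqref{eq:metric}. The form $\nabla^2r$ annihilates $e_0$, and its matrix in $e_1,\dots,e_n$ is $\sigma\theta^{-1}=I-Q\thbar^{-1}$. This proves \eqref{eq:hessian}.
\end{proof}

\subsection{The boundary at infinity}

Identify $M\setminus\mathring K$ with $Y\times(0,1]$ using $\rho$, and attach $Y\times\{0\}$. The result is a smooth compact manifold with boundary $\Mbar_K$. The treatment of geodesics in the next proof follows \cite{BM}.

\begin{prop}\label{prop:boundary}
Every unbounded unit speed geodesic $\gamma:[0,\infty)\to M$ converges in $\Mbar_K$, and taking limits gives a bijection $M(\infty)\to\partial\Mbar_K$. The resulting topology on $\Mbar$ does not depend on $K$.
\end{prop}

\begin{proof}
By \eqref{eq:metric}, $\gbar$ is uniformly equivalent on $M$ to a smooth metric on $\Mbar_K$. So $\Mbar_K$ is the metric completion of $(M,\gbar)$.

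Put $f=r\circ\gamma$. By \eqref{eq:hessian}, there is $R>0$ such that $\ddot f\geq\frac12(1-\dot f^2)\geq0$ wherever $f>R$. As $\gamma$ is unbounded, at some time $f>R$ and $\dot f>0$, and both inequalities then persist. From that time on, $\frac{d}{dt}(1-\dot f)\leq-\frac12(1-\dot f)$. Thus $1-\dot f$ is integrable and $f(t)=t+O(1)$.

By \eqref{eq:metric}, the projection $y(t)$ of $\gamma(t)$ to $Y$ has $g_0$-speed $O(e^{-t})$. It therefore converges to a point $y_\infty$, and $d_{g_0}(y(t),y_\infty)=O(e^{-t})$. By \eqref{eq:metric} again, $\gamma$ is asymptotic to the normal geodesic from $y_\infty$. So geodesics with the same limit are asymptotic. Conversely, two asymptotic geodesics are at $\gbar$-distance $O(e^{-t})$ at time $t$, and have the same limit. Every boundary point is the limit of a normal geodesic. This gives the bijection.

Let $\Ktil$ be another essential subset satisfying \eqref{NSC}, with distance function $\rtil$. By the triangle inequality $r-\rtil$ is bounded. Hence $\Ktil$ satisfies our standing assumptions, and $\gtil=e^{-2\rtil}g$ is uniformly equivalent to $\gbar$. The identity of $M$ thus extends to a homeomorphism of the completions $\Mbar_K\to\Mbar_{\Ktil}$, which by continuity respects limits of geodesics.
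\end{proof}

\section{Analysis of the linear system}\label{sec:analysis}

We now use the coordinates $x=(y,\rho)$. The symbol $\partial$ stands for any coordinate derivative, and $\partial_y$ for a tangential one. Let $B$ be a closed coordinate ball. Call a smooth function $f$ on $B\times(0,\epsilon]$ \emph{tame} if
\[
\partial^jf=O(1+\rho^{a-j})\qquad\text{for }0\leq j\leq k.
\]
Equivalently, the derivatives of order less than $k$ are bounded and those of order $k$ are $O(\rho^{\kappa-1})$, where
\[
\kappa=\min\{1,\,a-k+1\}\in(0,1].
\]
Sums, products and exponentials of tame functions are tame. We will show in turn that the metric $\gbar$, the function $r-\rtil$ and the Jacobians of the transition maps are tame.

\begin{prop}\label{prop:tame}
The components of $\gbar$ in the coordinates $(y,\rho)$ are tame.
\end{prop}

\begin{proof}
By \eqref{eq:gbar} it suffices to treat $\thbar$, which we know is bounded. From \eqref{eq:derivative} and $V=O(1)$ we get
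\begin{equation}\label{eq:dE}
\partial_y[\nabla^j\cE]=O(\rho^{a-1})\qquad\text{for }0\leq j<k.
\end{equation}
Differentiating \eqref{eq:system} gives
\[
(\partial_yV)'=-D\,\partial_yV+[\cE]*\partial_yV+\partial_y[\cE]*V,
\]
so $\partial_yV=O(1+\rho^{a-1})$ by Lemma \ref{lem:ode}(1). Also $\thbar'=-Q$ by \eqref{eq:PQZ}, and $\partial_\rho=-\rho^{-1}\partial_r$, so
\begin{equation}\label{eq:normal}
\partial_\rho\thbar=\rho^{-1}Q=O(\rho^{a-1}).
\end{equation}
This settles the case $k=1$.

Let $k=2$. Then $a>1$ and $\partial_yV$ is bounded. Differentiating \eqref{eq:derivative} with $T=\cE$ and using \eqref{eq:dE}, we find $\partial_y^2[\cE]=O(\rho^{a-2})$. Thus $\partial_y^2V$ solves the equation of Lemma \ref{lem:ode}(1) with
\[
F=\partial_y^2[\cE]*V+\partial_y[\cE]*\partial_yV=O(\rho^{a-2}),
\]
and $\partial_y^2V=O(\rho^{a-2})$. Finally, the equation for $Q$ in \eqref{eq:PQZ} gives
\[
Q'=O(\rho^a),\qquad(\partial_yQ)'+2\,\partial_yQ=-\partial_y(N\thbar)=O(\rho^{a-1}).
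\]
Hence $\partial_\rho Q=O(\rho^{a-1})$, and $\partial_yQ=O(\rho^{a-1})$ by Lemma \ref{lem:ode}(2). By \eqref{eq:normal}, $\partial\partial_\rho\thbar=O(\rho^{a-2})$.
\end{proof}

H\"older regularity follows by a classical argument of Hardy and Littlewood, which is also used in \cite{BG,HQS}.

\begin{lemma}\label{lem:holder}
A tame function $f$ on $B\times(0,2\epsilon]$ extends to a $\cC^{k-1,\kappa}$ function on $B\times[0,\epsilon]$.
\end{lemma}

\begin{proof}
Let $F$ be a derivative of $f$ of order $k-1$. Then $F$ is bounded and $|\partial F|\leq C\rho^{\kappa-1}$. Take $p,q\in B\times(0,\epsilon]$ at Euclidean distance $d\leq\epsilon$, and let $p_1,q_1$ be their translates by $d$ in the direction of increasing $\rho$. Integration along the segments $pp_1$, $p_1q_1$ and $q_1q$ gives
\[
|F(p)-F(q)|\leq2C\int_0^dt^{\kappa-1}dt+Cd\cdot d^{\kappa-1}=C\Big(\frac2\kappa+1\Big)d^\kappa .
\]
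So $F$ has a $\cC^{0,\kappa}$ extension. When $k=2$, the function $f$ is Lipschitz and extends as well.
\end{proof}

Let $\Ktil$, $\rtil$ and $\gtil$ be as in the proof of Proposition \ref{prop:boundary}, and put $u=r-\rtil$. Then $\gtil=e^{2u}\gbar$, so to compare the two atlases we must control $u$. We use the fact that $e^{\rtil}$ almost solves $\nabla^2h=hg$, an equation that also plays a central role in \cite{Gi}.

\begin{lemma}\label{lem:factor}
The function $u$ is tame in the charts of $K$.
\end{lemma}

\begin{proof}
We know that $u$ is bounded. Applied to $\Ktil$, estimate \eqref{eq:hessian} says that $h=e^{\rtil}$ satisfies $\nabla^2h=hg+O(\rho^{a-1})$. Therefore
\[
(e_\alpha h)'=\nabla^2h(e_0,e_\alpha)=O(\rho^{a-1}),
\]
and $e_\alpha h=O(1+\rho^{a-1})$. So the component of $d\rtil=dh/h$ orthogonal to $dr$ has length $s=O(\rho+\rho^a)$. For large $r$ we have $|d\rtil|_g=1$, and hence $\rtil\,'=\pm\sqrt{1-s^2}\neq0$. The sign is then constant on each normal geodesic, and it is positive because $u$ is bounded. Thus $|du|_g\leq s+1-\sqrt{1-s^2}\leq2s$, that is,
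\begin{equation}\label{eq:du}
|du|_{\gbar}=\rho^{-1}|du|_g=O(1+\rho^{a-1}).
\end{equation}
This settles the case $k=1$.

Let $k=2$. Subtracting the two versions of \eqref{eq:hessian} and using $d\rtil=dr-du$, we obtain for large $r$
\[
\nabla^2u=du\otimes du-dr\otimes du-du\otimes dr+O(\rho^a).
\]
Also $g(dr,du)=\frac12|du|_g^2$, since $dr$ and $dr-du$ have unit length. The Hessian of $u$ for $\gbar=e^{-2r}g$ is therefore
\begin{align*}
\nbar^2u&=\nabla^2u+dr\otimes du+du\otimes dr-g(dr,du)\,g\\
&=du\otimes du-\tfrac12|du|_g^2\,g+O(\rho^a).
\end{align*}
By \eqref{eq:du} its $g$-norm is $O(\rho^2+\rho^a)$, so its $\gbar$-norm is $O(\rho^{a-2})$. The Christoffel symbols of $\gbar$ are bounded by Proposition \ref{prop:tame}, and $\partial u$ is bounded by \eqref{eq:du}. Hence $\partial^2u=O(\rho^{a-2})$.
\end{proof}

The last step is the argument of Calabi and Hartman \cite{CaH}, used in the same way in \cite{Ba,BG}. Let $x$ and $\xtil$ be charts of $K$ and $\Ktil$ around the same point of $M(\infty)$. By Proposition \ref{prop:boundary}, this point has a neighbourhood $B\times[0,\epsilon]$ in the chart $x$ that lies in the domain of $\xtil$.

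\begin{lemma}\label{lem:transition}
The Jacobian $J^m_i=\partial\xtil^m/\partial x^i$ is tame on $B\times(0,\epsilon]$.
\end{lemma}

\begin{proof}
The components of $\gtil$ are tame in the chart $\xtil$, by Proposition \ref{prop:tame} for $\Ktil$. They are tame in the chart $x$ by Proposition \ref{prop:tame} and Lemma \ref{lem:factor}, because $\gtil=e^{2u}\gbar$. In both charts $\gtil$ is uniformly equivalent to the Euclidean metric, so $J$ is bounded.

Let $\Gamma$ and $\Gamtil$ be the Christoffel symbols of $\gtil$ in $x$ and $\xtil$. Their transformation law is
\[
\partial_iJ^m_j=\Gamma^l_{ij}J^m_l-(\Gamtil^m_{pq}\circ\xtil)\,J^p_iJ^q_j .
\]
As $e^{-\rtil}$ is comparable to $\rho$, both $\Gamma$ and $\Gamtil\circ\xtil$ are $O(1+\rho^{a-1})$, and hence so is $\partial J$. If $k=2$, these three quantities are bounded, while $\partial\Gamma$ and $\partial(\Gamtil\circ\xtil)=((\partial\Gamtil)\circ\xtil)*J$ are $O(\rho^{a-2})$. Differentiating the transformation law then gives $\partial^2J=O(\rho^{a-2})$.
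\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:two}]
Assume first \eqref{eq:cases}. Proposition \ref{prop:boundary} identifies $\Mbar$ with $\Mbar_K$. By Proposition \ref{prop:tame} and Lemma \ref{lem:holder}, $\gbar$ has a $\cC^{k-1,\kappa}$ extension, which is positive definite by \eqref{eq:metric}. By Lemmas \ref{lem:transition} and \ref{lem:holder}, the transition maps between the charts of $K$ and $\Ktil$, in either direction, are $\cC^{k,\kappa}$ up to the boundary.

Taking $k=1$ proves Theorem \ref{thm:one} for $a<1$, where $\kappa=a$, and for $1<a<2$, where $\kappa=1$. Taking $k=2$ proves Theorem \ref{thm:two} for $1<a<2$, where $\kappa=a-1$.

Neither the charts nor $\gbar$ depend on $a$, so the other cases follow by decreasing $a$. In Theorem \ref{thm:one}, replace $a=1$ by $b$, and $a\geq2$ by $3/2$. In Theorem \ref{thm:two}, replace $a=2$ by $1+b$.
\end{proof}

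\section{The Einstein case}\label{sec:einstein}

We now assume only the hypotheses of Theorem \ref{thm:three}. As in \cite{BG}, we start from the Laplacian of $\cE$, which is here the Weyl tensor. We then apply Bernstein's method, in the manner of Shi's derivative estimates \cite{Shi}. In this section $\Delta=\nabla^i\nabla_i$, and $*$ denotes a linear combination of metric contractions.

\begin{lemma}\label{lem:laplacian}
The function $\Delta r$ is bounded, and for every $j\geq0$
\begin{equation}\label{eq:laplacian}
\Delta\nabla^j\cE=\sum_{p=0}^j\nabla^p\riem*\nabla^{j-p}\cE .
\end{equation}
\end{lemma}

\begin{proof}
Outside $K$, Bochner's formula shows that $H=\Delta r$ satisfies $H'=n-|\nabla^2r|^2\leq n-H^2/n$. Thus $H\leq\max\{n,\max_YH\}$. Also $H\geq-n$, since otherwise $H$ would tend to $-\infty$ at a finite value of $r$.

The tensor $\cE$ satisfies the second Bianchi identity, and it is divergence free because $g$ is Einstein. Therefore
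\[
\Delta\cE_{lmpq}=-\nabla^i\nabla_l\cE_{mipq}-\nabla^i\nabla_m\cE_{ilpq}
=-[\nabla^i,\nabla_l]\cE_{mipq}-[\nabla^i,\nabla_m]\cE_{ilpq},
\]
which has the form $\riem*\cE$. The general case follows by induction from the commutation formula $\Delta\nabla T=\nabla\Delta T+\riem*\nabla T+\nabla\riem*T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Put $f_i=|\nabla^i\cE|^2$. Let $j\geq1$ and suppose inductively that $f_i=O(e^{-2ar})$ for $i<j$. Fix $r_0\geq2$, set $\eta=e^{-2ar_0}$, and work on the compact shell $A=\{|r-r_0|\leq1\}$. The constants below do not depend on $r_0$. By \eqref{eq:laplacian},
\[
\Delta f_{j-1}\geq2f_j-C\eta,\qquad\Delta f_j\geq2f_{j+1}-C(f_j+\eta).
\]
The function $\chi=1-(r-r_0)^2$ vanishes on $\partial A$. Its gradient and, by Lemma \ref{lem:laplacian}, its Laplacian are uniformly bounded on $A$. Since
\[
4\chi|\nabla\chi||\nabla f_j|\leq8\chi|\nabla\chi|\sqrt{f_jf_{j+1}}\leq2\chi^2f_{j+1}+8|\nabla\chi|^2f_j,
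\]
we obtain $\Delta(\chi^2f_j)\geq-C_1(f_j+\eta)$ for some $C_1>0$. Hence
\[
G=\chi^2f_j+\tfrac12(C_1+1)f_{j-1}\qquad\text{satisfies}\qquad\Delta G\geq f_j-C\eta .
\]
Consider a point where $G$ attains its maximum over $A$. If it lies on $\partial A$, then $\chi=0$ there. Otherwise $\Delta G\leq0$, and so $f_j\leq C\eta$ there. In both cases $\max_AG\leq C\eta$. As $\chi=1$ on $\{r=r_0\}$, we conclude that $f_j\leq Ce^{-2ar_0}$ on that hypersurface. This completes the induction.
\end{proof}

\end{document}
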